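# Truthful Multi-Hospital Kidney Exchange via Serial Dictatorship with Ties

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider pairwise kidney exchange among hospitals that may hide some of their donor–patient pairs and match them privately. The best approximation ratios known for truthful randomized mechanisms are $3/2$ for two hospitals and $2$ for three or more. We improve the ratio for every number of hospitals. For two hospitals we introduce *Round Robin with Ties (RRT)*, a mechanism that tosses a single coin, is truthful in expectation, always returns a maximal matching and has ratio $4/3$. This meets the lower bound of Caragiannis, Filos-Ratsikas and Procaccia for mechanisms that return maximal matchings, and so determines the optimal ratio for that class. For three hospitals we obtain ratio $9/5$. Finally, we give universally truthful mechanisms with ratio $5/3$ for two hospitals and $2-\Omega(1/n)$ for $n$ hospitals. Hence, contrary to a guess of Ashlagi, Fischer, Kash and Procaccia, the ratio $2$ is not optimal for any fixed number of hospitals. All our mechanisms run in polynomial time.

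**Keywords:** kidney exchange, maximum matching, serial dictatorship, truthfulness

## 1 Introduction

We study an exchange market in which each of several hospitals is responsible for a set of incompatible donor–patient pairs. The pairs are the vertices of a graph, and two pairs are adjacent if each donor can give a kidney to the other patient. A clearinghouse selects a matching among the vertices that the hospitals report. Afterwards each hospital may privately match those of its vertices that were hidden or left unmatched.

The clearinghouse wants a large matching, whereas a hospital cares only about its own vertices. An example of Roth, Sönmez and Ünver (see [1]) shows that a mechanism that always selects a maximum matching gives some hospital a reason to hide vertices. It is therefore natural to ask for the best approximation ratio of a *truthful* mechanism, under which hiding never pays.

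This question was posed by Ashlagi et al. [1, 2]. Their randomized mechanism *Mix-and-Match* is universally truthful and has ratio $2$ for any number of hospitals, and they show that no deterministic truthful mechanism does better. In [1] they propose a two-hospital mechanism with ratio $4/3$ whose truthfulness they could only conjecture. They also guess that with more than two hospitals the ratio $2$ cannot be improved, even with randomization.

This work has been continued in two directions. The first concerns two hospitals. Caragiannis et al. [6] give a mechanism that is truthful in expectation and has ratio $3/2$. They prove lower bounds of $5/4$ for mechanisms that are truthful in expectation, of $4/3$ for those that moreover always return a maximal matching, and of $3/2$ for universally truthful mechanisms. (The general lower bound stated as $4/3$ in [1] appears as $8/7$ in [2].) Maximality means that the clearinghouse never leaves two mutually compatible pairs both unmatched.

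The second direction modifies the problem. Esfandiari and Kortsarz [10] keep the ratio $2$ while reducing the variance of the utilities, and they derandomize at the price of exact truthfulness. Random and semi-random pools are examined in [3, 5], and agents who own edges rather than vertices in [8]. To our knowledge, no ratio below $2$ was known in the original model for any number $n\ge3$ of hospitals, nor for universally truthful mechanisms when $n=2$.

**Our contribution.** Our two-hospital mechanism resembles one from course allocation. The Generalized Serial Dictatorship Mechanism with Ties (GSDT) of Cechlárová et al. [7], which builds on [12], raises the agents' quotas one unit at a time. It commits only to *how many* objects of each indifference class an agent receives, and leaves their identities open to later augmentations. Our mechanism does the same for two hospitals that take turns, each regarding its internally unmatched vertices as a single tie.

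As in [7], interleaved turns allow manipulation. We show that one correction removes it: the exchanges that a hospital obtains after the other has dropped out are carried out with probability only $1/2$. The resulting mechanism is truthful in expectation and has ratio $4/3$, which is optimal among mechanisms that return maximal matchings.

We then use this mechanism, and a second serial procedure, to improve on the ratio $2$ for every $n$. Table 1 summarizes the results. We do not determine the optimal ratio when maximality is dropped, and our bound for $n$ hospitals tends to $2$ as $n$ grows.

| hospitals | requirement | lower bound [6] | previous ratio | our ratio |
|---|---|---|---|---|
| $2$ | truthful in expectation, maximal | $4/3$ | $3/2$ | $4/3$ |
| $2$ | truthful in expectation | $5/4$ | $3/2$ | $4/3$ |
| $2$ | universally truthful | $3/2$ | $2$ | $5/3$ |
| $3$ | truthful in expectation | $5/4$ | $2$ | $9/5$ |
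| $n\ge3$ | universally truthful | $3/2$ | $2$ | $2-\frac{2}{60n+1}$ |

*Table 1: Approximation ratios of truthful mechanisms.*

The matching matroid, on which our analysis relies, was brought to kidney exchange in [13]. Maximum matchings that are balanced among the participants are studied, for reasons of fairness, in [4].

**Organization of the paper.** Section 2 sets out the model. Section 3 characterizes the quotas that two hospitals can meet simultaneously. Section 4 presents RRT, and Section 5 deals with its incentives. Section 6 treats more hospitals and universal truthfulness. Open questions are collected in Section 7.

## 2 Preliminary definitions

An instance is a graph $G=(V,E)$ together with a partition $V=V_1\cup\dots\cup V_n$, where $V_i$ is the possibly empty vertex set of hospital $i$. An edge is *internal* if both its ends belong to one hospital, and *external* otherwise. We write $\nu(H)$ for the size of a maximum matching of a graph $H$, and $\oplus$ for symmetric difference.

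For a matching $\mu$, let $V(\mu)$ be the set of vertices that it covers; all other vertices are *exposed*. The *utility* of hospital $i$ is $u_i(\mu)=|V(\mu)\cap V_i|$. A matching is *maximal* if no edge joins two exposed vertices.

A *mechanism* $\phi$ maps an instance to a distribution over its matchings. It has *ratio* $\alpha$ if $\mathbb E|\phi(G)|\ge\nu(G)/\alpha$ for all $G$. It is *maximal* if it returns only maximal matchings.

Suppose that hospital $i$ hides a set $Z\subseteq V_i$ and that a matching $\mu$ of $G-Z$ is selected. The *completion* $\widehat\mu$ consists of $\mu$ and a maximum matching of $G[V_i\setminus V(\mu)]$. Thus the hospital may also use vertices that it reported but that were left exposed. Following [1], we call $\phi$ *truthful in expectation* if
$$\mathbb E\,u_i(\phi(G))\ \ge\ \mathbb E_{\mu\sim\phi(G-Z)}\,u_i(\widehat\mu)\qquad\text{for all }G,\ i\text{ and }Z\subseteq V_i .$$
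A deterministic mechanism with this property is simply called *truthful*. A mechanism is *universally truthful* if it is a distribution, independent of the graph, over deterministic truthful mechanisms.

For each $i$ we fix a maximum matching $\beta_i$ of $G[V_i]$, chosen by a polynomial-time rule that looks **only at $G[V_i]$**. Let
$$m_i=|\beta_i|,\qquad \beta=\bigcup_i\beta_i,\qquad m=|\beta|,\qquad F_i=V_i\setminus V(\beta_i).$$
The *gain* of hospital $i$ is $g_i(\mu)=u_i(\mu)-2m_i$. Every matching satisfies
$$\sum_i g_i(\mu)=2(|\mu|-m).\tag{1}$$

When hospital $i$ hides $Z$, primed symbols refer to the reported instance $G'=G-Z$. For $j\ne i$ we then have $\beta'_j=\beta_j$ and $g'_j=g_j$. The following lemma limits what the private stage can add.

**Lemma 1.** *If a matching $\mu$ of $G'$ covers $V(\beta_i')$, then $g_i(\widehat\mu)\le g'_i(\mu)$.*

*Proof.* The edges of $\widehat\mu\setminus\mu$ avoid $V(\beta'_i)$, so together with $\beta'_i$ they form a matching of $G[V_i]$. Hence there are at most $m_i-m'_i$ of them, and $u_i(\widehat\mu)-2m_i\le u_i(\mu)-2m'_i$. ∎

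We use the following theorem of Edmonds and Fulkerson [9].

**Fact 1.** *In any graph, the vertex sets that can be covered by a matching are the independent sets of a matroid, the matching matroid. Its bases are the vertex sets of the maximum matchings.*

In particular, the vertices of any matching are covered by some maximum matching.

## 3 Characterizing feasible quotas

We first record how a matching that covers $V(\beta)$ differs from $\beta$.

**Lemma 2.** *If a matching $\mu$ covers $V(\beta)$, then $\mu\oplus\beta$ consists of alternating cycles and of $|\mu|-m$ augmenting paths with respect to $\beta$, all vertex-disjoint. The ends of these paths are exactly the vertices of $V(\mu)\setminus V(\beta)$.*

*Proof.* In $\mu\oplus\beta$, each vertex of $V(\beta)$ has degree $0$ or $2$. Each vertex of $V(\mu)\setminus V(\beta)$ has degree $1$, and its edge belongs to $\mu$. So every path component is augmenting and has one more edge in $\mu$ than in $\beta$, while every cycle has equally many in both. ∎

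We call these paths the *paths of $\mu$*. Such a path is *private to $i$* if both its ends lie in $V_i$.

In Sections 3 to 5, hospitals $1$ and $2$ are *active* and any others are *passive*. Passive hospitals are needed only in Section 6. Let
$$H=G[V_1\cup V_2\cup V(\beta)],$$
so that $H=G$ when $n=2$. A matching of $H$ is *admissible* if it covers $V(\beta)$. It then gives every passive hospital gain $0$. Define
$$K=\nu(H)-m,$$
$$A_i=\max\{g_i(\mu):\ \mu\text{ is a matching of }H\text{ covering }V(\beta)\setminus V_i\}\qquad(i=1,2).$$
Note that the constraint in the definition of $A_i$ does not involve $\beta_i$. This will matter when hospital $i$ misreports.

A pair $(b_1,b_2)$ of nonnegative integer *quotas* is *feasible* if some admissible matching $\mu$ has $g_1(\mu)\ge b_1$ and $g_2(\mu)\ge b_2$.

**Theorem 3.** *The quotas $(b_1,b_2)$ are feasible if and only if $b_1\le A_1$, $b_2\le A_2$ and $b_1+b_2\le2K$. Moreover, $A_1+A_2\ge 2K$.*

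*Proof.* The three conditions are necessary by the definition of $A_i$ and by (1).

For sufficiency, contract the independent set $V(\beta)$ in the matching matroid of $H$. This gives a matroid $\mathcal N$ of rank $2K$ on $F_1\cup F_2$. A set is independent in $\mathcal N$ exactly when an admissible matching covers it.

We claim that $F_i$ has rank $A_i$ in $\mathcal N$. The rank is at most $A_i$, because an admissible matching $\mu$ has $g_i(\mu)=|V(\mu)\cap F_i|$. Conversely, let $\mu$ attain $A_i$. The set $V(\mu)\cap(V_i\cup V(\beta))$ is independent in the matching matroid and has
$$(2m-2m_i)+(2m_i+A_i)=2m+A_i$$
elements. By the augmentation axiom, $A_i$ of these elements can be added to $V(\beta)$ while preserving independence. They all lie in $F_i$, which proves the claim.

Consequently $\mathcal N$ has a basis with $A_1$ elements in $F_1$. It also has a basis with $A_2$ elements in $F_2$, and hence with $2K-A_2$ elements in $F_1$. In particular $2K-A_2\le A_1$. One basis can be turned into the other by exchanging one element at a time. So for every integer $x$ with $2K-A_2\le x\le A_1$, some basis has exactly $x$ elements in $F_1$.

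If $(b_1,b_2)$ satisfies the three conditions, take $x=\max\{b_1,2K-A_2\}$. Then $b_1\le x\le A_1$ and $2K-x\ge b_2$, so the quotas are feasible. ∎

## 4 Constructing the lottery

Round Robin with Ties starts with both quotas at $0$. The two active hospitals ask in turn for one more unit, and a request is granted if the quotas remain feasible. As in GSDT [7], a later request may change which vertices of a hospital are matched, but it never reduces a quota already granted. If the final quotas differ, a fair coin decides whether the hospital that is ahead keeps its lead. Algorithm 1 gives the details.

> **Algorithm 1: Round Robin with Ties (RRT)**
>
> 1. Compute $\beta$ and $H$. Set $b_1:=0$ and $b_2:=0$.
> 2. Repeat for $|V|+1$ rounds: for $i=1,2$, increase $b_i$ by $1$ if the resulting quotas are feasible.
> 3. Let $\mu^+$ be an admissible matching that meets the final quotas.
> 4. If $b_1=b_2$, set $\mu^-:=\mu^+$. Otherwise let $j$ be the hospital with the larger quota and let $\ell=|b_1-b_2|/2$. Choose paths $P_1,\dots,P_\ell$ of $\mu^+$ that are private to $j$, and set $\mu^-:=\mu^+\oplus(P_1\cup\dots\cup P_\ell)$.
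> 5. Return $\mu^+$ or $\mu^-$, each with probability $1/2$.

We put $\ell=0$ when $b_1=b_2$. The next lemma shows, among other things, that Step 4 is well defined.

**Lemma 4.** *Let $\{i,j\}=\{1,2\}$, where the final quotas satisfy $b_i\le b_j$. Then:*

*(a) $b_1+b_2=2K$, $g_1(\mu^+)=b_1$ and $g_2(\mu^+)=b_2$;*

*(b) if $b_i<b_j$, then $b_i=A_i$;*

*(c) $\mu^+$ has at least $\ell$ paths private to $j$, and $\mu^-$ is admissible with $g_1(\mu^-)=g_2(\mu^-)=b_i$.*

*Proof.* Feasibility is preserved when quotas decrease, so a hospital that is refused once is refused in all later rounds. No feasible quota exceeds $|V|$, so both hospitals are eventually refused.

(a) Suppose that $b_1+b_2<2K$ at the end. Theorem 3 then gives $b_1=A_1$ and $b_2=A_2$, which contradicts $A_1+A_2\ge2K$. Hence $b_1+b_2=2K$. By (1), the two gains in $\mu^+$ sum to at most $2K$, so they equal the quotas.

(b) The sum of the quotas is even, so $b_j\ge b_i+2$. Hospital $i$ was first refused in round $b_i+1$, whereas $j$ was still served in the later round $b_j$. At the moment of that refusal the quotas therefore summed to at most $2K-1$. By Theorem 3, the only possible reason for the refusal is $b_i=A_i$.

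(c) By Lemma 2, the gain of a hospital in $\mu^+$ is the number of path ends that it owns. So the number of paths private to $j$ exceeds the number of paths private to $i$ by $(b_j-b_i)/2=\ell$. Undoing a path private to $j$ exposes its two ends, which lie in $F_j$, and no other vertex. ∎

**Corollary 5.** *Under RRT, each active hospital $i$ has expected gain $\min\{A_i,K\}$.*

*Proof.* If $i$ has the strictly smaller quota, its gain is $b_i=A_i<K$ in both outcomes. Otherwise its expected gain is $(b_1+b_2)/2=K$, and $K\le b_i\le A_i$. ∎

**Theorem 6.** *For $n=2$, RRT is maximal and has ratio $4/3$.*

*Proof.* By Lemma 4(a) and (1), $\mu^+$ is a maximum matching of $G$. We may thus assume that $b_i<b_j$.

We first show that $\mu^-$ is maximal. Its exposed vertices lie in $F_1\cup F_2$. No internal edge joins two of them, since $\beta_1$ and $\beta_2$ are maximum. If an external edge joined two of them, adding it to $\mu^-$ would give an admissible matching in which $i$ has gain $b_i+1=A_i+1$. This is impossible.

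Now consider a path private to $j$. It cannot stay inside $V_j$, for it would then augment $\beta_j$. So it has an inner vertex in $V_i$, and therefore contains an edge of $\beta_i$. The paths are disjoint, so $\ell\le m$. Also $\ell\le K$, because $\mu^+$ has $K$ paths in all. Hence $\nu(G)=m+K\ge2\ell$, and the expected size of the output is
$$\nu(G)-\frac\ell2\ \ge\ \frac34\,\nu(G).\qquad∎$$

It remains to bound the running time. Quotas with $b_i>|F_i|$ for some $i$ are infeasible. To test any other quotas, add to $H$, for $i=1,2$, a set of $|F_i|-b_i$ new vertices adjacent to all of $F_i$. The quotas are feasible exactly when the extended graph has a matching that covers every vertex of $H$. Discarding the new vertices from such a matching gives an admissible matching that meets the quotas. The test is a maximum-weight matching problem in which each edge weighs the number of its ends in $H$. RRT performs $O(|V|)$ tests and thus runs in polynomial time.

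## 5 Truthfulness of the lottery

A hospital that hides vertices changes its own matching $\beta_i$. It may thereby increase the reported values of both $A_i$ and $K$. We show that its true gain nevertheless stays within the true values.

**Theorem 7.** *RRT is truthful in expectation, for any number of passive hospitals.*

*Proof.* A passive hospital has gain $0$ relative to whatever instance is reported. By Lemma 1, hiding cannot give it a positive true gain.

Now let an active hospital $i$ hide $Z$, and let $j$ be the other active hospital. Let $\mu^+$ and $\mu^-$ be the matchings computed on $G'=G-Z$. The matchings $\beta_k$ with $k\ne i$ are unchanged, so $H'=H-Z$. Both completions $\widehat\mu^+$ and $\widehat\mu^-$ are therefore matchings of $H$ that cover $V(\beta)\setminus V_i$. By the definition of $A_i$,
$$g_i(\widehat\mu^+)\le A_i\qquad\text{and}\qquad g_i(\widehat\mu^-)\le A_i.\tag{2}$$

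Passive hospitals have gain $0$ in $\widehat\mu^+$, and the completion does not affect $j$. Applying (1) in the true instance gives
$$g_i(\widehat\mu^+)+g_j(\mu^+)=2(|\widehat\mu^+|-m)\le2K.\tag{3}$$

By Lemma 4, applied to $G'$, the reported gain $g_i'(\mu^-)$ is the smaller of the two reported gains in $\mu^+$. Together with Lemma 1 this gives
$$g_i(\widehat\mu^-)\le g'_i(\mu^-)\le g'_j(\mu^+)=g_j(\mu^+).\tag{4}$$

From (3) and (4) we obtain $g_i(\widehat\mu^+)+g_i(\widehat\mu^-)\le2K$. So the expected true gain from hiding is at most $K$, and by (2) it is also at most $A_i$. By Corollary 5, reporting all vertices yields exactly $\min\{A_i,K\}$. ∎

The coin cannot be omitted, as the instance of Roth, Sönmez and Ünver shows.

**Example 8.** Let $G$ be the path $v_1v_2\cdots v_7$, with $V_1=\{v_1,v_4,v_5,v_6\}$ and $V_2=\{v_2,v_3,v_7\}$. Take $\beta=\{v_2v_3,v_4v_5\}$. The final quotas are $(1,1)$, so each hospital has utility $3$.

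If hospital $1$ hides $v_5$ and $v_6$, the final quotas become $(2,0)$, with $\mu^+=\{v_1v_2,v_3v_4\}$ and $\mu^-=\{v_2v_3\}$. After matching $v_5v_6$ privately, hospital $1$ has utility $4$ or $2$, respectively. Hiding would thus be profitable if $\mu^+$ were returned with any probability above $1/2$.

No maximal mechanism avoids this loss. The next theorem is due to Caragiannis et al. [6], and we include its short proof for completeness.

**Theorem 9 ([6]).** *For $n=2$, every maximal mechanism that is truthful in expectation has ratio at least $4/3$.*

*Proof.* Take $G$ from Example 8. On $G[\{v_6,v_7\}]$ the mechanism must select the only edge. On $G[\{v_4,\dots,v_7\}]$, hospital $1$ can therefore obtain utility $3$ by hiding $v_4$ and $v_5$. So on that instance the mechanism covers $v_4,v_5,v_6$, and hence $v_7$, with probability $1$.

It follows that on $G$ hospital $2$ can obtain utility $3$ by hiding $v_2$ and $v_3$, and so it must receive utility $3$ when truthful. At most six vertices of $G$ can be covered, so hospital $1$ has expected utility at most $3$ on $G$.

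Hospital $1$ could hide $v_5$ and $v_6$ and match them privately. Hence on $G-\{v_5,v_6\}$ the expected number of covered vertices among $v_1,v_4$ is at most $1$. The unique matching of size $2$ in that graph covers both of them, so it is returned with probability at most $1/2$. The expected size of the output is then at most $3/2$. ∎

**Corollary 10.** *For two hospitals, the best ratio of a maximal mechanism that is truthful in expectation is exactly $4/3$.*

## 6 More hospitals and universal truthfulness

Let $\Pi=(\Pi_1,\Pi_2)$ be a partition of the hospitals into two *sides*, each with a fixed order. The mechanism $\mathrm{Match}_\Pi$ of [1] considers the matchings that contain a maximum matching of every $G[V_i]$ and have no edge between distinct hospitals on the same side. It returns one of maximum cardinality, breaking ties serially in favour of the hospitals of $\Pi_1$ and then those of $\Pi_2$.

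**Fact 2 ([1]).** *For any number of hospitals and any fixed $\Pi$, the mechanism $\mathrm{Match}_\Pi$ is truthful and can be executed in polynomial time.*

Let **Cut** be $\mathrm{Match}_\Pi$ with a uniformly random partition into sides of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. It separates two given hospitals with probability
$$p=\lfloor n^2/4\rfloor\Big/\binom n2\ \ge\ \frac12+\frac1{2n}.$$
Note that $p\le2/3$ for $n\ge3$. On its own, Cut has ratio no better than $2$, as the path $v_1v_2v_3v_4$ of Example 8 shows.

Throughout this section, $\mu^*$ is a maximum matching of $G$ that covers $V(\beta)$, which exists by Fact 1. We count its paths according to their lengths, as is customary since [11].

**Theorem 11.** *Let $n\ge3$, $q=1/\binom n2$ and $w=(2p-1)/(2p-q)$. Run RRT on a uniformly random pair of active hospitals with probability $w$, and run Cut otherwise. This mechanism is truthful in expectation and has ratio $2/(1+wq)<2$. The ratio is $9/5$ for $n=3$ and $21/11$ for $n=4$.*

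*Proof.* The choice between the mechanisms does not depend on the graph, so truthfulness follows from Theorem 7 and Fact 2.

Let $s$ paths of $\mu^*$ be single edges, and let $t$ be longer. Then $\nu(G)=m+s+t$ and $t\le m$. The single edges are external, and those that cross $\Pi$ can be added to $\beta$. So Cut returns a matching of expected size at least $m+ps$.

Let $t_{ij}$ be the number of paths of $\mu^*$ with one end in $V_i$ and the other in $V_j$. Suppose that $i$ and $j$ are active. All paths with both ends in $V_i\cup V_j$ lie in $H$. Augmenting $\beta$ along them shows that
$$K\ge t_{ij}+t_{ii}+t_{jj},\qquad A_i\ge t_{ij}+2t_{ii},\qquad A_j\ge t_{ij}+2t_{jj}.$$
By Corollary 5 and (1), RRT returns a matching of expected size at least $m+t_{ij}+(t_{ii}+t_{jj})/2$. A given pair is active with probability $q$, and a given hospital with probability $(n-1)q\ge2q$. Averaged over the pairs, the expected size is therefore at least $m+q(s+t)$.

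Put $\rho=(1+wq)/2$. The choice of $w$ gives $(1-w)p+wq=\rho$, and clearly $wq=2\rho-1$. The expected size of the output is thus at least
$$m+\rho s+(2\rho-1)t=\rho\,\nu(G)+(1-\rho)(m-t)\ge\rho\,\nu(G).\qquad∎$$

For universal truthfulness, and for a better dependence on $n$, we need a finer classification of the paths of $\mu^*$. Each of them contains an external edge, because every $\beta_i$ is maximum. A path is

- *direct* if it has at most three edges, exactly one of which is external;
- *open* if it has three edges, two of them external, and its ends belong to different hospitals;
- *closed* if it has three edges, two of them external, and its ends belong to the same hospital;
- *long* if it has at least five edges.

Let $d$, $o$, $c$ and $r$ be the respective numbers of paths. Then
$$\nu(G)=m+d+o+c+r\qquad\text{and}\qquad m\ge o+c+2r.\tag{5}$$
Augmenting along a direct path preserves the number of internal edges of every hospital. Hence Cut returns a matching of expected size at least $m+pd$. We add one mechanism for open paths and one for closed paths.

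The mechanism **Split**, defined for $n\ge3$, proceeds as follows.

1. Choose a hospital $j$ uniformly at random. Partition the other hospitals uniformly at random into two sides whose sizes differ by at most one.
2. Orient the edges of $\beta_j$ by a rule that looks only at $G[V_j]$. With probability $1/2$, reverse all of them.
3. Delete $F_j$ and replace $j$ by two artificial hospitals, one owning the tails and one owning the heads. Delete the edges inside each of the two.
4. Place the tail hospital first in $\Pi_1$ and the head hospital first in $\Pi_2$, and run $\mathrm{Match}_\Pi$.

**Lemma 12.** *Split is universally truthful and returns a matching of expected size at least $m+(1-p)d+o/(4n)$.*

*Proof.* Fix the random choices and let $\mu$ be the output. We first show that $\mu$ covers $V(\beta_j)$. Suppose that $v\in V(\beta_j)$ is exposed, and let $P$ be the path of $\mu\oplus\beta_j$ that starts at $v$. Every edge of $P$ meets $V(\beta_j)$, and the artificial hospitals have no internal edges. So every edge of $P$ joins the two sides, and $\mu\oplus P$ is among the matchings that $\mathrm{Match}_\Pi$ considers.

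If $P$ has odd length, then $\mu\oplus P$ is larger than $\mu$. Otherwise $P$ ends at a vertex $v'\notin V(\beta_j)$ on the same side as $v$. In that case $\mu\oplus P$ covers $v$ instead of $v'$, and the tie-breaking rule prefers it to $\mu$. Both cases contradict the choice of $\mu$.

Thus $j$ has gain $0$ relative to whatever it reports, and by Lemma 1 it cannot profit from hiding. The replacement of $j$ does not depend on the reports of the other hospitals, so for them truthfulness follows from Fact 2.

To bound the size, augment $\beta$ along the following paths:

- every direct path whose external edge joins two hospitals other than $j$ on opposite sides;
- every open path whose middle edge lies in $\beta_j$ and whose two outer edges both join the two sides.

The resulting matching is among those that $\mathrm{Match}_\Pi$ considers. A direct path is included with probability $\lfloor(n-1)^2/4\rfloor/\binom n2=1-p$. An open path is included if its middle hospital is chosen, its two end hospitals are separated, and the orientation is the suitable one. This has probability at least $\frac1n\cdot\frac12\cdot\frac12$. ∎

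The mechanism **Serial** visits the hospitals in increasing or in decreasing order, each with probability $1/2$. It maintains a pool $Q$ of edges, initially empty. Each hospital is independently declared a *picker* with probability $1/5$.

- If hospital $i$ is not a picker, $\beta_i$ is added to $Q$.
- If $i$ is a picker, let $H_i$ consist of $G[V_i]$, the edges of $Q$, and the edges of $G$ between $V_i$ and $V(Q)$. Compute a maximum matching $\mu_i$ of $H_i$ that covers $V(\beta_i\cup Q)$. Put $\mu_i\setminus Q$ in the output, and replace $Q$ by $Q\cap\mu_i$.

At the end, the edges remaining in $Q$ are added to the output.

**Lemma 13.** *Serial is truthful for every fixed order and every fixed set of pickers. It returns a matching of expected size at least $m+(2c-m)/30$.*

*Proof.* A hospital that is not a picker has exactly the vertices of its reported matching $\beta_i$ covered, so Lemma 1 applies to it.

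For a picker $i$, the pool $Q$ that it meets does not depend on its report, and later steps do not touch $V_i$. If truthful, it receives utility $2\nu(H_i)-2|Q|$. If it hides vertices, the completion of the matching computed at its turn is a matching of the true graph $H_i$ that covers $V(Q)$. Its utility is then at most $2\nu(H_i)-2|Q|$.

For a picker $i$, let $k_i=|\mu_i|-m_i-|Q|$, where $Q$ is the pool at the start of its turn. Let $k$ be the sum of the $k_i$, so that the output has size $m+k$. Each edge that $i$ removes from the pool has both ends matched into $V_i$, and $u_i(\mu_i)=2m_i+2k_i$. So $i$ removes at most $m_i+k_i$ edges. The total number $R$ of removed edges therefore satisfies
$$\mathbb E R\le m/5+\mathbb E k.$$

For every hospital $i$, let $X_i$ be the number of closed paths with ends in $V_i$ whose middle edge is in the pool when $i$ is visited. If $i$ is a picker, then $k_i\ge X_i$. Moreover, $X_i$ is independent of whether $i$ is a picker. Hence $5\,\mathbb Ek\ge\mathbb E\sum_iX_i$.

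The middle edge of a closed path enters the pool before its end hospital is visited with probability $\frac12\cdot\frac45$. Distinct paths have distinct middle edges, so
$$5\,\mathbb Ek\ \ge\ \frac{2c}5-\mathbb ER\ \ge\ \frac{2c-m}5-\mathbb Ek .$$
This gives $\mathbb Ek\ge(2c-m)/30$. ∎

**Theorem 14.** *There is a polynomial-time universally truthful mechanism with ratio $5/3$ for $n=2$, and with ratio $2-\frac2{60n+1}$ for every $n\ge3$.*

*Proof.* We mix the mechanisms above with probabilities that depend only on $n$. Universal truthfulness then follows from Fact 2 and Lemmas 12 and 13.

Let $n=2$, so that $p=1$ and $o=0$. With probability $3/5$, run Cut. For each $i\in\{1,2\}$, with probability $1/5$, run the realization of Serial in which $i$ comes last and is the only picker. That realization enlarges $\beta$ by at least the number of closed paths with ends in $V_i$. By (5), the expected size of the output is at least
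$$m+\tfrac35d+\tfrac15c=\tfrac35\nu(G)+\tfrac25(m-c)-\tfrac35r\ \ge\ \tfrac35\nu(G).$$

Now let $n\ge3$ and $\delta=1/(60n)$. Run Split with probability $2/15$, Serial with probability $1/(2n)$, and Cut otherwise. By Lemmas 12 and 13, the expected size of the output is at least
$$(1-\delta)m+\lambda d+2\delta(o+c),$$
where, using $\frac12+\frac1{2n}\le p\le\frac23$,
$$\lambda=\frac12+\frac{11}{15}\Big(p-\frac12\Big)-\frac p{2n}\ \ge\ \frac12+\frac{11}{30n}-\frac1{3n}=\frac12+2\delta .$$

Put $\rho=(1+\delta)/2$, so that $\lambda\ge\rho$. By (5), the expected size exceeds $\rho\,\nu(G)$ by at least
$$\frac{1-3\delta}2\,(m-o-c)-\rho r\ \ge\ (1-3\delta-\rho)\,r\ \ge\ 0 .$$
The ratio is therefore $1/\rho=2-\frac{2}{60n+1}$. ∎

## 7 Future work

Several questions remain. The most important is whether a ratio below $2$ can be achieved independently of the number of hospitals. For two hospitals, the optimal ratio without the requirement of maximality now lies between $5/4$ and $4/3$. The proof of Theorem 9 shows that any improvement on $4/3$ must sometimes return the empty matching on an instance that consists of a single external edge. The optimal universally truthful ratio for two hospitals lies between $3/2$ and $5/3$. Finally, our mechanisms for three or more hospitals are not maximal, and it would be interesting to know which ratios are compatible with maximality in that case.
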